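\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{The shuffling law for indexed ensembles: Deriving the relaxation of PI-entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The permutation entropy $\Pi$ of an indexed ensemble has been seen numerically to relax along a universal S-shaped curve, at a rate $\alpha$ that grows with the Lyapunov exponent $\lambda$. We prove the underlying law in the limit of small spacing $\delta$ between members. For randomly sampled or slightly jittered ensembles, words are monotone where the spacing has been stretched to much less than the system size, and uniformly random where it has been stretched to much more. This holds for a wide class of 1-D maps and of 2-D area-preserving maps, including the Standard Map at every kick strength. For smooth 1-D maps whose stretching has Gaussian fluctuations of strength $\sigma>0$, we obtain the S-curve in closed form, with center $\ln(1/\delta)/\lambda$ and width $\sigma\lambda^{-3/2}\sqrt{\ln(1/\delta)}$. It applies also to typical equally spaced ensembles, and to the Logistic Map on a parameter set of positive measure. When $\sigma=0$ the behavior changes. Random ensembles have $\alpha=4\lambda$ for the Logistic Map at $r=4$ but $\alpha=2\lambda$ for the Cat Map, so that $\alpha$ is not monotone in $\lambda$, and equally spaced ensembles stall on plateaus below $\Pi=1$.
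\end{abstract}

\maketitle

A chaotic ensemble forgets its preparation in two ways: its density relaxes to equilibrium, and members that began as neighbors lose their order. The first process is measured by a coarse-grained entropy, whose relation to dynamical instability is a long-standing question~\cite{LB,FPV}. To measure the second, Aragoneses, Kapulkin and Pattanayak~\cite{AKP} adapted the permutation entropy of time series~\cite{BP} to ensembles. Their simulations showed that this PI-entropy $\Pi$ rises along an S-shaped curve common to many chaotic maps, with a relaxation exponent $\alpha$ that increases with the Lyapunov exponent $\lambda$. To our knowledge neither finding has been derived. The theorem of Bandt, Keller and Pompe~\cite{BKP} concerns long words along one orbit, and does not cover short words across an ensemble. The closest rigorous work is on card shuffling, since the doubling and tent maps act on sorted random points as riffle and shelf shuffles~\cite{BD,Lalley,DFH}. Sharp mixing times are known for these shuffles and their biased variants~\cite{SSW,Tripathi}, and windows of width $\sqrt{\ln N}$ are familiar from randomized shuffles and from random walks on $N$ sites~\cite{CSC,BCS}. Those results rest on a combinatorial or independence structure that a nonlinear map, or a mixed phase space, does not supply.

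Here we derive the relaxation of $\Pi$ from the ergodic theory of the map. The time $\ln(1/\delta)/\lambda$ at which neighbors at distance $\delta$ separate is the classical predictability horizon~\cite{Aurell}. We determine the distribution of words before, during and after this separation.

The results are these. (1) The words split into a monotone and a uniformly random population, with weights fixed by the distribution of finite-time stretching. (2) For smooth 1-D maps with fluctuating stretching this gives one explicit S-curve, which depends on the map only through $\lambda$ and a variance $\sigma^2$. (3) Without fluctuations the curve depends on the preparation, and exact solutions show that a larger $\lambda$ can have a smaller $\alpha$. (4) In a mixed phase space the non-monotone words measure the distribution of $\lambda$ over the initial ensemble.

We treat 1-D maps and the Logistic Map first, then the Cat Map, and finally the Standard Map. Let $N$ members, indexed from left to right, start in an interval $U$ and evolve under a map $f$. Fix $D\geq3$. At time $t$ each block of $D$ consecutive members has a \emph{word} $w$, the permutation that orders their positions. With $p_w$ the frequency of $w$,
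\begin{equation}
\Pi=-\frac{1}{\ln D!}\sum_w p_w\ln p_w .
\end{equation}
We write $\uparrow$ and $\downarrow$ for the two monotone words, and $\rho$ for the uniform distribution on $U$.

We consider three preparations. A \emph{random} ensemble consists of $N$ independent draws from $\rho$, sorted, and $\delta=|U|/N$. For a \emph{jittered} ensemble, $U$ is cut into $N$ intervals of length $\delta$, and one member is placed independently and uniformly in the first fraction $\eta$ of each. Here $\eta>0$ is fixed but may be arbitrarily small. An \emph{equally spaced} ensemble consists of the points $a+nh$ in $U$. Unless stated otherwise, $h$ is drawn once, uniformly from $[\delta,2\delta]$, and $a$ uniformly from $[0,h]$.

Put $L=\ln(1/\delta)$ and $\omega=t^{1/4}$. Limits are taken along any sequence with $\delta\to0$, $t\to\infty$ and $t=O(L)$, and random quantities converge in probability. An event is \emph{negligible} if its probability tends to zero. A quantity is \emph{tight} if the probability that its modulus exceeds $M$ tends to zero as $M\to\infty$, uniformly along the sequence.

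Let $f$ map $[0,1]$ to itself with $m<\infty$ branches, the maximal intervals on which it is continuous and strictly monotone. The \emph{lap} $Z_t(x)$ of order $t$ is the interval of points that visit the same branches as $x$ for $t$ steps. We measure stretching by $J_t(x)=1/|Z_t(x)|$, which needs no derivatives. We assume that $f$ has an invariant probability $\mu$ with a density that is positive almost everywhere on $U$. We also assume that $\mu$ is exact (events determined by the arbitrarily remote future have probability $0$ or $1$), and that the sequence of branches has entropy rate $\lambda>0$.

Since $\rho\ll\mu$, a set of vanishing length or vanishing $\mu$-measure is negligible for $\rho$. The set where $\mu(Z_t)>M|Z_t|$ has length at most $1/M$, and the set where $|Z_t|>M\mu(Z_t)$ has $\mu$-measure at most $1/M$. The Shannon--McMillan--Breiman theorem therefore gives $t^{-1}\ln J_t\to\lambda$. In particular the laps shrink to points $\mu$-almost everywhere, and $\lambda$ is the Kolmogorov--Sinai entropy. Define
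\begin{equation}
Q=\rho\{\delta J_t>1\},\qquad B=\rho\{|\ln(\delta J_t)|<\omega\},
\label{QB}
\end{equation}
and split $1-Q=A_++A_-$ according to whether $f^t$ increases or decreases at the point.

\emph{Theorem 1. For random or jittered ensembles, if $B\to0$ then}
\begin{equation}
p_w=\frac{Q}{D!}+A_+\mathbf 1_{w=\uparrow}+A_-\mathbf 1_{w=\downarrow}+o(1).
\label{law}
\end{equation}
\emph{In particular, let $t/L\to s$. Then $\Pi\leq\ln2/\ln D!+o(1)$ if $s<1/\lambda$, and $\Pi\to1$ if $s>1/\lambda$.}

The last two statements follow from Eq.~(\ref{law}) and $t^{-1}\ln J_t\to\lambda$. To prove Eq.~(\ref{law}) we need three facts about laps. A lap of order $t$ contains at most $m^k$ laps of order $t+k$, and it has two ends. Hence
\begin{align}
\bigl|\{x:|Z_{t+k}(x)|<\epsilon|Z_t(x)|\}\bigr|&\leq m^k\epsilon,\label{F1}\\
\bigl|\{x:\mathrm{dist}(x,\partial Z_t(x))<\epsilon|Z_t(x)|\}\bigr|&\leq2\epsilon.\label{F2}
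\end{align}
Third, for bounded $\psi$ with mean $\bar\psi=\int\psi\,d\mu$,
\begin{equation}
\lim_{k\to\infty}\limsup_{t\to\infty}\,\sup_H\left|\int H\,(\psi-\bar\psi)\circ f^t\,d\rho\right|=0,
\label{K}
\end{equation}
where $H$ runs over functions with $|H|\leq1$ that are constant on laps of order $t-k$. Indeed, a stationary finite-alphabet process with trivial remote future also has trivial remote past~\cite{RS}. By reverse martingale convergence, the mean of $\psi$ given all branches visited more than $k$ steps earlier then tends to $\bar\psi$ in $L^1$. This is Eq.~(\ref{K}) with $\mu$ in place of $\rho$. It passes to $\rho$ on approximating $d\rho/d\mu$ in $L^1(\mu)$ by a function constant on laps of a fixed order.

Call a point \emph{slow} if $\delta J_t\leq e^{-\omega}$ and \emph{fast} if $\delta J_t\geq e^{\omega}$. The proof rests on two properties.

(S) Fix $M$. Outside a negligible set of slow points $x$, the $M\delta$-neighborhood of $x$ contains no fast point, and the position at time $t$ is strictly monotone across it.

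(F) There is a function $0\leq\chi_t\leq1$ that, outside a negligible set, is $0$ at slow points and $1$ at fast points, and that has the following property. Let $\psi$ be the indicator of an interval of positions. For each fixed $\eta>0$, the averages of
\begin{equation}
G_t=\chi_t\,(\psi-\bar\psi)\circ f^t
\label{G}
\end{equation}
over disjoint cells of length $\eta\delta$ tend to zero in mean absolute value.

Property (S) is Eq.~(\ref{F2}) with $\epsilon=2Me^{-\omega}$. For (F), take $k=\lfloor\sqrt\omega\rfloor$ and let $\chi_t$ indicate the event $|Z_{t-k}|\leq\delta e^{-\omega/2}$. It vanishes at slow points. By Eq.~(\ref{F1}), the fast points where it vanishes have total length at most $m^ke^{-\omega/2}\to0$. Now multiply $\chi_t$ on each cell $I$ by the sign of $\int_IG_t$, and by zero off the cells. The product is constant on laps of order $t-k$, except on short laps that contain an end of a cell. These have total length $O(e^{-\omega/2}/\eta)$. Equation~(\ref{K}) thus gives $\sum_I|\int_IG_t\,d\rho|\to0$, which is (F).

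We now deduce Eq.~(\ref{law}). Redrawing one member changes $O(D)$ words, so $p_w$ has variance $O(1/N)$ by the Efron--Stein inequality~\cite{ES}. It is therefore enough to find the distribution of the word of a uniformly chosen block $y_1<\dots<y_D$. Each $y_j$ has bounded density with respect to $\rho$, and $(y_D-y_1)/\delta$ is tight. Let $y_0=y_1$ in the random case. In the jittered case let $y_0$ be uniform in the interval of length $\delta$ assigned to $y_1$. Then $y_0$ has law $\rho$, up to $O(D/N)$ in total variation. By (S) and $B\to0$, outside a negligible event $y_0,\dots,y_D$ are all slow or all fast. The slow case gives the terms $A_\pm$, and the fast case has probability $Q+o(1)$.

Given the index of the block, the $y_j$ of a jittered ensemble are independent and uniform in cells of length $\eta\delta$. The conditional expectation of a product is then a product of cell averages, and (F) lets us replace the factors one at a time:
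\begin{multline}
\mathbb E\prod_{j=1}^D\chi_t(y_j)\,\psi_j(f^ty_j)\\
=\mathbb E\prod_{j=1}^D\chi_t(y_j)\,\bar\psi_j(f^ty_j)+o(1).
\label{factor}
\end{multline}
For a random ensemble, cut $U$ into cells of length $\eta\delta$ and condition also on their occupation numbers. Except with probability $O(\eta)$ each $y_j$ is alone in its cell, and the $y_j$ are then again independent and uniform in their cells. Letting $\eta\to0$ after $\delta\to0$ gives Eq.~(\ref{factor}).

The $\bar\psi_j$ are constants, so the right side is $Q\prod_j\bar\psi_j+o(1)$. The members of a fast block therefore end up as independent samples of $\mu$. Since $\mu$ has no atoms, all $D!$ orders are equally likely. This proves Theorem 1.

To obtain the shape of the transition we need $Q$ and $A_\pm$. Let $\Lambda_t=|Df^t|$, and let $\Phi$ be the standard normal distribution function. Let $\Psi_D(Q)$ be the normalized entropy of Eq.~(\ref{law}) when $A_+=A_-$. It increases strictly from $\ln2/\ln D!$ to $1$, and for instance
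\begin{equation}
\Psi_3(Q)=-\frac{(1-\frac{2Q}{3})\ln(\frac12-\frac Q3)+\frac{2Q}{3}\ln\frac Q6}{\ln6}.
\end{equation}

\emph{Theorem 2. Let $f$ also be $C^2$. In the setting of Theorem 1, $\Pi=\Psi_D(Q)+o(1)$. Suppose further that $(\ln\Lambda_t-\lambda t)/\sqrt t$ converges under $\mu$ to a centered normal law of variance $\sigma^2>0$. Then for random, jittered and equally spaced ensembles,}
\begin{equation}
\Pi=\Psi_D\!\left(\Phi\!\left(\frac{\lambda t-L}{\sigma\sqrt t}\right)\right)+o(1).
\label{Scurve}
\end{equation}

The proof begins with a distortion bound, written so that it also holds in 2-D with $\Lambda_t=\|Df^t\|$. Let $c=\sup\|D^2f\|$ and
\begin{equation}
\Gamma_t(x)=\max_{1\leq j\leq t}\frac1{\Lambda_j}\sum_{i=0}^{j-1}\|Df^{j-i-1}(f^{i+1}x)\|\,\Lambda_i^2 ,
\label{Gamma}
\end{equation}
with each $\Lambda$ evaluated at $x$. If $4c\xi\Gamma_t\leq1$, then for $j\leq t$ and $|x'-x|\leq\xi$,
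\begin{equation}
\|Df^j(x')-Df^j(x)\|\leq4c\xi\Gamma_t\Lambda_j .
\label{dist}
\end{equation}
To see this, write the difference as the sum over $i<j$ of
\[
Df^{j-i-1}(f^{i+1}x)\,[Df(f^ix')-Df(f^ix)]\,Df^i(x').
\]
By induction on $j$ we have $\|Df^i(x')\|\leq2\Lambda_i$ and $|f^ix'-f^ix|\leq2\xi\Lambda_i$, and Eq.~(\ref{dist}) follows.

In 1-D, with $x_{-k}=f^{t-k}x$,
\[
\frac{\Gamma_t}{\Lambda_t}=\sum_{k=1}^t\frac{1}{|f'(x_{-k})|\,\Lambda_k(x_{-k})}.
\]
Ruelle's inequality~\cite{Ruelle} gives $\int\ln|f'|\,d\mu\geq\lambda>0$. By the ergodic theorem, the terms decay exponentially along almost every backward orbit of the stationary process. Hence $\Gamma_t/\Lambda_t$ is tight. By Eq.~(\ref{dist}), $f^t$ has no critical point within $1/(8c\Gamma_t)$ of $x$, so $J_t\leq\max(1,8c\Gamma_t)$. Conversely $\int_Z\Lambda_t\,dx\leq1$ on each lap $Z$, so the set $\{\Lambda_t>MJ_t\}$ has length at most $1/M$. Thus
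\begin{equation}
\ln J_t-\ln\Lambda_t\quad\text{is tight},
\label{tight}
\end{equation}
and $\lambda$ is the Lyapunov exponent. Related comparisons appear in Refs.~\cite{Led,BT}.

Next we need a regularity statement of Liv\v{s}ic type~\cite{BHN}. Suppose that a measurable function $g\neq0$ satisfies, $\mu$-almost everywhere, one of the equations
\begin{equation}
g\circ f=\pm\,g\,\mathrm{sgn}f',\qquad g\circ f=e^{\lambda}g/|f'|,
\label{cob}
\end{equation}
where the sign $\pm$ is constant. Let $Y$ be a forward invariant set of full $\mu$-measure on which the equation holds and $\mu$ has positive density. We claim that there is an open interval $V$ such that, up to a set of zero length, $V\subset Y$, $g$ has one sign on $V$, and $\ln|g|$ is bounded on $V$.

By tightness there is an $M$ for which a set of $x$ of positive measure satisfies $\Gamma_t\leq M\Lambda_t$ and $|\ln|g(f^tx)||\leq M$ infinitely often. Choose such an $x$ with $\Lambda_t\to\infty$ that is a Lebesgue density point of $\{y\in Y:\frac12<g(y)/g(x)<2\}$. At those times $f^t$ maps the interval of radius $1/(8cM\Lambda_t)$ about $x$ onto an interval of length at least $1/(8cM)$, and its derivative varies by a factor of at most $3$. All but a vanishing fraction of the image therefore lies in $Y$ and satisfies $\frac16\leq g/g(f^tx)\leq6$. Along a subsequence the images contain a common interval $V$ and $g(f^tx)$ has a fixed sign. This proves the claim.

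The claim rules out a solution $g=\pm1$ of the first equation in (\ref{cob}). Since laps shrink, there is a first $n$ for which $f^nV$ contains a turning point, and $g$ is almost everywhere constant on $f^nV$. The two sides of the turning point have opposite orientations and cover a common interval. On that interval $g$ would have to take both values.

We can now show that $A_+-A_-\to0$, using the standard dichotomy for group extensions~\cite{Parry}. Consider the map $(x,b)\mapsto(fx,\,b\,\mathrm{sgn}f'(x))$, with $b=\pm1$ uniform. Its remote future is its largest factor of zero entropy~\cite{RS}, and is invariant under $b\mapsto-b$. Split a bounded function on that factor into even and odd parts. An even function generates a zero-entropy factor of the exact system $(f,\mu)$, so it is constant. A product of two odd functions is even, and so is also constant. The odd functions, if any exist, are therefore the multiples of a single $b\,g(x)$ with $g=\pm1$. Invariance of this one-dimensional space is the equation just ruled out.

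The extended map thus has trivial remote future, and Eq.~(\ref{K}) applies to it. Taking $\psi=b$ and $H=b(1-\chi_t)$ gives $\int(1-\chi_t)\,\mathrm{sgn}Df^t\,d\rho\to0$. Hence $A_+-A_-\to0$ and $\Pi=\Psi_D(Q)+o(1)$.

A central limit theorem for ergodic sums under $\mu$ also holds under any $\rho\ll\mu$~\cite{Eagleson}. With Eq.~(\ref{tight}) and $\omega=o(\sqrt t)$, this gives $B\to0$ and $Q=\Phi((\lambda t-L)/(\sigma\sqrt t))+o(1)$. Equation~(\ref{Scurve}) follows for random and jittered ensembles.

Equal spacing needs a further idea, because members can no longer be moved independently. We show that the members of a fast block are stretched by very different amounts. A small rigid shift then randomizes the fastest one and leaves the others essentially in place.

There are at most $e^{-\omega}/\delta$ slow laps $Z$, and each contains $|Z\cap U|/h+O(1)$ members. The fraction of members that are neither slow nor fast has mean $O(B)$. So, up to $o(1)$, fractions $A_\pm$ of the blocks lie within slow laps of the two orientations, and a fraction $Q$ consists of fast members. It remains to show that the fast blocks end up distributed as $D$ independent samples of $\mu$. We test this on products of indicators of laps of a fixed order $l$, and write each indicator as its mean plus a centered part $\psi_j$. It then suffices to prove $X\to0$, where
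\[
X=\frac h{|U|}\sum_n\Theta(a+nh),\quad
\Theta(y)=\prod_{j\in\mathcal S}F_j(y+jh).
\]
Here $\mathcal S$ is a nonempty subset of $\{0,\dots,D-1\}$, and $F_j$ equals $\psi_j\circ f^t$ at the fast points of $U$ and zero elsewhere. Averaging over $a$ gives
\begin{equation}
\mathbb EX^2\leq\frac{5}{|U|}\,\mathbb E\left|\int\Theta(y)\,\Theta(y+qh)\,dy\right|,
\label{second}
\end{equation}
with $q$ independent of $h$ and uniform on the integers $|q|\leq|U|/\delta$.

The integrand is a product of factors $F_j(y_j)$ at between $2$ and $2D$ points. We weight $y$ by $dy/|U|$ and restrict to the event that all these points are fast and in $U$. Apart from the negligible event $|q|<D$, any two of them differ by a nonzero multiple of $h$. Given $q$ and $y_i$, each other $y_j$ is therefore uniform on an interval $I$ with $|I|\geq\delta$, before the restriction is imposed. We claim that for every $M$ and $i\neq j$,
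\begin{equation}
\mathbb P\{|\ln J_t(y_j)-\ln J_t(y_i)|\leq M\}\to0 .
\label{nonres}
\end{equation}

Fix $k$ and $M'$. Call $y$ \emph{good} if $|Z_{t-k}(y)|\leq\delta$, if $|\ln J-\ln\Lambda|\leq M'$ at $y$ at both times $t-k$ and $t$, and if the density of $\mu$ at $f^{t-k}y$ is at least $e^{-M'}$. By Eqs.~(\ref{F1}) and (\ref{tight}) and the invariance of $\mu$, the fast points that are not good have $\rho$-measure at most $\epsilon(M')+o(1)$. Here $\epsilon(M')$ does not depend on $k$ and tends to zero as $M'\to\infty$.

In a lap $Z$ of order $t-k$, consider the good points at which $\ln J_t$ is within $M$ of a prescribed number. The map $f^{t-k}$ sends them injectively into a set on which $\ln\Lambda_k$ is within $M+2M'$ of a fixed number. By the central limit theorem, all such sets have $\mu$-measure at most some $\gamma_k$, with $\gamma_k\to0$ as $k\to\infty$. The change of variables satisfies $dy\leq e^{2M'}|Z|\,d\mu$, so these points have total length at most $e^{2M'}\gamma_k|Z|$. The laps of length at most $\delta$ that meet $I$ have total length at most $3|I|$. The probability in Eq.~(\ref{nonres}) is thus at most $3e^{2M'}\gamma_k+\epsilon(M')+o(1)$. Letting $k\to\infty$ and then $M'\to\infty$ proves the claim.

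Fix $k$ again. Let $E_i$ be the event that, for every $j\neq i$, the translate $Z_{t-k}(y_i)+y_j-y_i$ lies in $U\cap Z_{t+l}(y_j)$. By Eqs.~(\ref{nonres}), (\ref{F1}) and (\ref{F2}), outside a negligible event exactly one $E_i$ holds, namely that of the point with the largest $J_t$. Also, on $E_i$ the point $y_i$ is fast whenever the others are. Up to an error of mean $o(1)$, the integrand of Eq.~(\ref{second}) is therefore
\[
\sum_i\mathbf 1_U(y_i)\,\psi_i(f^ty_i)\,H_i,\qquad H_i=\mathbf 1_{E_i}\prod_{j\neq i}F_j(y_j).
\]
For fixed $h$ and $q$, $H_i$ is a function of $y_i$ that is constant on laps of order $t-k$. Equation~(\ref{K}) now gives $\mathbb EX^2\to0$. This completes the proof of Theorem 2.

Theorem 2 applies to the Logistic Map $f(x)=rx(1-x)$ for a set of $r$ of positive measure, with $U$ any interval in the core $[f^2(\frac12),f(\frac12)]$. It is known that, for a set of $r$ of positive measure near $4$, derivatives grow exponentially along the critical orbit, $f$ is topologically mixing on the core, and $\mu$ exists, is exact and has positive density there~\cite{BC,Young}. The central limit theorem for $\ln|f'|$ then holds, with $\sigma>0$ unless the second equation in (\ref{cob}) has a measurable solution (Ref.~\cite{BT}, Theorem 7 and its proof).

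To exclude such a solution, discard the countably many $r$ for which the critical orbit lands on a fixed point or on the 2-cycle. By mixing, the nonzero fixed point and the points of the 2-cycle are then images of points of $V$ under iterates with nonzero derivative. So $\ln|g|$ is bounded near them, and iterating the equation shows that both orbits have exponent $\lambda$. Their multipliers are $2-r$ and $4+2r-r^2$. Hence $(r-2)^2=r^2-2r-4$, which forces $r=4$.

Equation~(\ref{Scurve}) gives a precise meaning to the universality reported in Ref.~\cite{AKP}. On setting
\begin{equation}
t=\frac L\lambda+\zeta\tau,\qquad\tau=\frac{\sigma\sqrt L}{\lambda^{3/2}},
\label{tau}
\end{equation}
all these maps collapse onto the single curve $\Psi_D(\Phi(\zeta))$. Consider the exponent $\alpha$ defined by $1-\Pi\propto e^{-\alpha t}$, which sets the slope in the entropy phase space $(\Pi,\dot\Pi)$. If it is measured on this curve between two fixed levels of $\Pi$, the result is $C/\tau$, where $C$ depends only on the levels and on $D$. So $\lambda$ alone fixes when shuffling occurs, while $\alpha$ depends also on $\sigma$ and decreases slowly with $N$.

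At $r=4$ we have $\sigma=0$, and the transition can be solved directly. With $x=\sin^2\pi\vartheta(x)$, the position at time $t$ is $\sin^2\pi\varphi$, where the phase is $\varphi=2^t\vartheta(x)$ mod $1$. Take $D=3$ and a random ensemble, and hold $2^t\delta$ fixed as $\delta\to0$. The gaps in a block near $x$ become independent exponential variables of mean $\delta$. The two phase increments, taken mod $1$, are therefore independent with density
\begin{equation}
\frac{\beta e^{-\beta g}}{1-e^{-\beta}}\quad(0\leq g<1),\qquad\beta=\frac{2\pi\sqrt{x(1-x)}}{2^t\delta}.
\label{incr}
\end{equation}
By the Riemann--Lebesgue lemma, the middle phase becomes uniform and independent of $x$ and of the increments.

Let the middle phase lie at distance $\gamma/2$ from the nearest integer, so that $\gamma$ is uniform on $[0,1]$. The middle member is the highest exactly when one specified increment lies in $(0,\gamma)$ and the other in $(1-\gamma,1)$. This has probability $\sinh^2(\beta\gamma/2)/\sinh^2(\beta/2)$. The law of the phases is invariant under a common shift by $\frac12$, and under $(\varphi_1,\varphi_2,\varphi_3)\mapsto-(\varphi_3,\varphi_2,\varphi_1)$. So the two monotone words are equally likely, and so are the other four. Integrating over $\gamma$ gives
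\begin{equation}
\Pi\to\Psi_3(Q_*),\qquad Q_*=\int\frac{3(\sinh\beta-\beta)}{\beta(\cosh\beta-1)}\,d\rho .
\label{exact}
\end{equation}
The integrand is $1-\beta^2/30+O(\beta^4)$, and $1-\Psi_3(Q)\sim(1-Q)^2/\ln6$ as $Q\to1$. The tail of the limiting curve is therefore
\begin{equation}
1-\Pi\sim\frac{(\int\beta^2d\rho)^2}{900\ln6}\propto2^{-4t},\qquad\alpha=4\lambda\approx2.77 .
\label{alog}
\end{equation}

An equally spaced ensemble at $r=4$, the case shown in Fig.~2 of Ref.~\cite{AKP}, climbs a staircase instead. Take spacing exactly $\delta$ and any offset. Let $\lambda t/L\to\kappa$, a positive non-integer, and put $k=\lfloor\kappa\rfloor$. The function $\vartheta$ is analytic on $(0,1)$ and is not a polynomial. After discarding an arbitrarily small part of $U$, we may work on finitely many intervals on which its first $k+2$ derivatives are bounded away from zero and infinity. The $j$th finite difference in $n$ of $2^t\vartheta(a+n\delta)$ is $O(2^t\delta^j)$, which tends to zero for $j>k$.

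The differences of orders $0,\dots,k$ become jointly uniform mod $1$. To check this, let $P(n)$ be a nonzero integer combination of them, with lowest order $i$, and put $\nu=k-i+2\geq2$. Then $|P^{(\nu)}|$ is comparable to $\xi=2^t\delta^{k+2}=\delta^{k+2-\kappa+o(1)}$. With $R=2^{\nu-1}$, van der Corput's estimate (Ref.~\cite{Titch}, Theorem 5.13) bounds $N^{-1}|\sum_ne^{2\pi\mathrm{i}P(n)}|$ by a constant times
\[
\xi^{1/(2R-2)}+N^{-2/R}\,\xi^{-1/(2R-2)}.
\]
This tends to zero because $1<k+2-\kappa<2$, and Weyl's criterion applies.

The phases in a block thus behave like the values of a random polynomial of degree $k$, and they are independent once $k\geq D-1$. For $k=0$ only the two monotone words survive, with equal weights. For $D=3$ and $k=1$ the two increments are equal and uniform. The middle member is then highest with probability $\int_{1/2}^1(2\gamma-1)\,d\gamma=\frac14$. By the symmetries above, each monotone word has frequency $\frac14$ and each other word $\frac18$. So for $D=3$,
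\begin{equation}
\Pi\to\begin{cases}
\ln2/\ln6\approx0.387,&0<\kappa<1,\\
\frac52\ln2/\ln6\approx0.967,&1<\kappa<2,\\
1,&\kappa>2.
\end{cases}
\label{stairs}
\end{equation}
Complete shuffling takes twice the predictability horizon.

We turn to 2-D, where words are formed from the first coordinate on the unit torus. For the Cat Map $(x,y)\mapsto(x+y,\,x+2y)$ mod $1$, take an ensemble on a straight segment that is not parallel to the stable direction. At time $t$ the observed coordinate is an affine function of arclength, mod $1$, with slope $c_t$ and $|c_t|\sim\mathrm{const}\cdot e^{\lambda t}$. Here $\lambda=\ln[(3+\sqrt5)/2]\approx0.96$. By reflection we may take $c_t>0$.

For a random ensemble, the increments $g_1,g_2$ have the density in Eq.~(\ref{incr}), now with $\beta=1/(\delta c_t)$. The three observed coordinates therefore have limiting joint density $1-\beta(g_1+g_2-1)+O(\beta^2)$. The sum $g_1+g_2$ equals the third coordinate minus the first, plus the number of descents in the word. Three ordered uniform variables have means $\frac14,\frac12,\frac34$, so the mean of $g_1+g_2-1$ over the six words is $\pm\frac12,\pm\frac14,\pm\frac14$. The mean square of these values is $\frac18$, which gives
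\begin{equation}
1-\Pi\sim\frac{\beta^2}{16\ln6}\propto e^{-2\lambda t},\qquad\alpha=2\lambda\approx1.92 .
\label{acat}
\end{equation}
Compared with Eq.~(\ref{alog}), under the same preparation, the Cat Map has the larger $\lambda$ and the smaller $\alpha$. The monotone trend fitted at finite $N$ in Ref.~\cite{AKP} is therefore not a general law for the asymptotic rate.

If the segment is equally spaced, the observed coordinates form an orbit of a circle rotation, whose order structure is classical~\cite{Sos}. As the first entry of a block moves around the circle, its word changes only when one of the $D$ entries crosses zero. At most $D$ words occur, and $\Pi\leq\ln D/\ln D!$ for all time. The next theorem shows that any fixed amount of jitter removes this obstruction.

Let $f$ be an area-preserving $C^2$ diffeomorphism of the torus, with coordinates $(\theta,p)$ and $\theta$ observed. Let $\lambda(x)\geq0$ be its Lyapunov exponent, and let $\mathcal C=\{\lambda>0\}$. Take $U$ to be a rectangle with one side along a unit vector $v$. Cut it into equal strips parallel to $v$, of width comparable to $\delta$, and choose one row uniformly in each strip. Fill each row with a random or jittered ensemble, making all choices independently, and index the members row by row. In Eq.~(\ref{QB}) we now set $J_t=\Lambda_t=\|Df^t\|$. The orientation is the sign of $\mathbf g_t\cdot v$, where $\mathbf g_t=\nabla(\theta\circ f^t)$.

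\emph{Theorem 3. Suppose that the unstable direction is parallel to the $p$ axis at almost no point of $\mathcal C$. For almost every $v$, Eq.~(\ref{law}) holds whenever $B\to0$. In particular, if $t/L\to s>0$ and $\rho\{\lambda=1/s\}=0$, then every non-monotone word satisfies}
\begin{equation}
p_w\to\frac{1}{D!}\,\rho\{x:\lambda(x)>1/s\}.
\label{spectrum}
\end{equation}

Equation~(\ref{spectrum}) follows from Eq.~(\ref{law}) because $t^{-1}\ln\Lambda_t\to\lambda(x)$ almost everywhere. For the main statement we use three results of Pesin theory~\cite{Pesin,LY,BaP}, valid on a subset of $\mathcal C$ of full area. Let $u_t(x)$ be the stretching by $Df^t(x)$ of the unit unstable vector $e(x)$.

(i) There is a finite measurable function $C$ with $u_t\leq\Lambda_t\leq Cu_t$ such that, for $0\leq n\leq k$ and $\lambda=\lambda(z)$,
\begin{align*}
\|Df^n(f^{-k}z)\|&\leq C(z)\,e^{\lambda n+\lambda k/5},\\
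|\ln u_k(f^{-k}z)-\lambda k|&\leq\ln C(z)+\lambda k/5 .
\end{align*}

(ii) If $z$ and $z'$ lie on the same unstable manifold, then both $\ln[u_t(f^{-t}z)/u_t(f^{-t}z')]$ and $u_t(f^{-t}z)\,\mathrm{dist}(f^{-t}z,f^{-t}z')$ are bounded in $t$.

(iii) $\mathcal C$ is a union of at most countably many pieces of positive area, which are permuted by $f$ and are each Bernoulli under a power of $f$. A measurable function that is constant along unstable manifolds, off a null set, is almost everywhere constant on each piece.

We first verify (S), with monotonicity understood along $v$. For fixed $x$, the directions with $|\mathbf g_t\cdot v|<t^{-2}|\mathbf g_t|$ have measure $O(t^{-2})$. By the Borel--Cantelli lemma and Fubini's theorem, for almost every $v$ and almost every $x$,
\begin{equation}
|\mathbf g_t\cdot v|\geq t^{-2}|\mathbf g_t|\quad\text{for all large }t.
\label{angle}
\end{equation}
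Suppose that $\lambda(x)=0$. Area preservation gives $\|Df^{j-i}(f^ix)\|\leq\Lambda_i\Lambda_j$ and $|\mathbf g_t|\geq1/\Lambda_t$. So $\Lambda_t$, $\Gamma_t$ and $1/|\mathbf g_t|$ are at most $e^{o(t)}$, while $\delta$ is exponentially small in $t$. Such a point is eventually slow. By Eq.~(\ref{dist}), its $M\delta$-neighborhood contains no fast point, and $\mathbf g_t\cdot v$ keeps its sign there.

Now let $x\in\mathcal C$ and $z=f^tx$. By (i), the $i$th term of Eq.~(\ref{Gamma}), including the factor $1/\Lambda_j$, is at most
\[
C(x)^2C(z)^4\,e^{-\lambda(t-i)/5}\,\Lambda_t .
\]
Since $f$ preserves area, $\Gamma_t/\Lambda_t$ is tight on $\mathcal C$. So is $\Lambda_t/|\mathbf g_t|$, because $|\mathbf g_t|\geq u_t(x)|e_\theta(z)|$ and the $\theta$ component $e_\theta$ of $e$ is almost nowhere zero. If $x$ is slow, Eq.~(\ref{dist}) shows that $Df^t$ varies over the $M\delta$-neighborhood by at most a tight multiple of $e^{-\omega}|\mathbf g_t|$. As $t^2e^{-\omega}\to0$, Eq.~(\ref{angle}) gives the same two conclusions outside a negligible set. In both cases the image of the neighborhood has vanishing diameter, so it meets the cut $\theta=0$ only for a negligible set of $x$. This proves (S).

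For (F), let $\psi$ indicate an interval of $\theta$ with rational ends. Let $\bar\psi$ be its mean on each piece of $\mathcal C$, and put $\bar\psi=\psi$ elsewhere. With $\delta'=e^{-\lceil L\rceil}$, set $\chi_t=0$ off $\mathcal C$ and
\[
\chi_t=\min\{1,\max\{0,\,4\omega^{-1}\ln(\delta'u_t)-2\}\}
\]
on $\mathcal C$. By (i), this takes the required values at slow and fast points. We show that $G_t$ in Eq.~(\ref{G}) oscillates only on scales much shorter than $\delta$. The method is a scale-dependent version of the Hopf argument, in the weak-limit form due to Coud\`ene~\cite{Coudene}.

Let $R=e^{\omega/4}/\delta'$, and let $\mathcal P$ multiply the Fourier mode $\mathbf q$ by $e^{-|\mathbf q|^2/R^2}$. Then $|\mathcal PG_t|\leq1$, and $\mathcal PG_t$ has Lipschitz constant $O(R)$. With $H_t=(\chi_t\mathcal PG_t)\circ f^{-t}$,
\begin{equation}
\sum_{\mathbf q}|\hat G_t(\mathbf q)|^2e^{-|\mathbf q|^2/R^2}=\int(\psi-\bar\psi)\,H_t .
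\label{hopf}
\end{equation}
We have $R/u_t\leq e^{-\omega/4}$ wherever $\chi_t>0$. For $z,z'$ on one unstable manifold, (ii) therefore gives
\[
H_t(z)-H_t(z')=O(\omega^{-1}+e^{-\omega/4})\to0 .
\]
By Mazur's lemma, any weak $L^2$ limit point of the $H_t$ is an almost-everywhere limit of convex combinations with $t\to\infty$. It is thus constant along unstable manifolds, and by (iii) it is orthogonal to $\psi-\bar\psi$. So Eq.~(\ref{hopf}) tends to zero, and so does the Fourier weight of $G_t$ in $|\mathbf q|\leq R$.

Next consider the weight of the modes with $|\mathbf q|>R$ and $|\mathbf q\cdot v|\leq e^{\omega/8}/\delta'$. Its average over $v$ is $O(e^{-\omega/8})$. For each $t$ only $O(t)$ values of $\lceil L\rceil$ give $G_t\neq0$, and $\sum_tte^{-\omega/8}<\infty$. Hence, for almost every $v$, this weight tends to zero along every sequence and for all of the countably many $\psi$.

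A moving average along $v$ over a length $\epsilon\delta$ multiplies each remaining mode by $O(e^{-\omega/8}/\epsilon)$. This moving average of $G_t$ therefore tends to zero in $L^2$. Its mean over a cell of length $\eta\delta$ differs from that of $G_t$ by at most $2\epsilon/\eta$. Since the rows are uniform in their strips, letting $\epsilon\to0$ proves (F).

The passage from (S) and (F) to Eq.~(\ref{law}) needs only two changes. First, $p_w$ concentrates because the rows are independent, and blocks that straddle two rows are negligible. Second, $\bar\psi_j$ in Eq.~(\ref{factor}) now depends on the piece. The $y_j$ have bounded densities and vanishing mutual distances. Approximating the indicator of each piece in $L^1$ by continuous functions shows that they lie in the same piece, outside a negligible event. Their images then do too. A fast block thus ends up as a mixture, over pieces, of $D$ independent uniform samples from one piece. The weight of each piece is at most a constant times its area, and $\theta$ has no atoms on any piece. All words are again equally likely, which proves Theorem 3.

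The Standard Map,
\begin{equation}
p'=p+\frac K{2\pi}\sin2\pi\theta,\qquad\theta'=\theta+p'\pmod1,
\end{equation}
satisfies the hypothesis of Theorem 3 for every $K$. Suppose that the unstable direction were parallel to the $p$ axis on a set of positive area. By recurrence, for some $n\geq1$ the derivative $\partial\theta_n/\partial p_0$ would vanish on a set of positive area. By analyticity it would vanish everywhere. This is impossible, since raising $p_0$ by $1$ raises the lift of $\theta_n$ by $n$. We do not need to know the area of $\mathcal C$, whose positivity at large $K$ is the subject of a recent preprint~\cite{Slij}.

In a mixed phase space, then, each chaotic component is shuffled at its own time $L/\lambda$, and Eq.~(\ref{spectrum}) steps up by its share of the ensemble. Members with $\lambda=0$ stay locally ordered at all times of order $L$, and they hold $\Pi$ below $1$ if they have positive weight. Shear can shuffle them much later. At $K=0$ the calculation leading to Eq.~(\ref{acat}) applies to random rows with $c_t=v_\theta+tv_p$. For $v_p\neq0$, shuffling then takes a time of order $1/\delta$, and the tail is the power law $1-\Pi\propto t^{-2}$.

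Taken together, these results identify what PI-entropy measures: the fraction of the ensemble whose initial spacing has been stretched past the size of the system. Its clock differs from that of a fixed coarse-grained entropy, which relaxes in a time independent of $N$. This makes it possible to read $\lambda$ and $\sigma$ from the center and width in Eq.~(\ref{tau}), and the weights of chaotic components from Eq.~(\ref{spectrum}), using only the order of the members. Our theorems are limits without error rates, and we make no claim about their accuracy at $N\sim10^3$. In 2-D they leave open the balance of $A_+$ and $A_-$, rows in a prescribed direction, and equal spacing under nonlinear maps. They also do not describe the oscillations seen at small $K$ in Ref.~\cite{AKP}. Finite-$N$ corrections are the natural next step toward tracer experiments.

\end{document}
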